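# Hecke endomorphism algebras, the two-sided cell order and base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H$ be the generic Hecke algebra of a finite group of Lie type, and let $T$ be the sum of its $q$-permutation modules. Working over $\mathbb Z[q^{\pm1/2}]$, Du, Parshall and Scott enlarged $T$ to a module $T^+$ whose endomorphism algebra $A^+$ has a stratifying system, for an order obtained by refining the two-sided cell order with a height function. We prove the stronger form of their conjecture printed in 1998. The ring $\mathbb Z[q^{\pm1}]$ suffices, the cell order needs no refinement, and $A^+_R\cong\operatorname{End}_{\mathcal H_R}(T^+_R)$ for every commutative $\mathbb Z[q^{\pm1}]$-algebra $R$. No primes or roots of unity are excluded. We then show that the algebras built by Du, Parshall and Scott also commute with base change, and that their Morita class does not depend on the height function.

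## Introduction

The $q$-Schur algebra of Dipper and James [DJ89] owes much of its usefulness to two facts. It is quasi-hereditary for the dominance order, and its definition as an endomorphism algebra commutes with every change of coefficients. A single algebra over $\mathbb Z[q^{\pm1}]$ therefore governs the Hecke algebras of a symmetric group over all fields. The $q$-Schur$^2$ algebra [DS00] plays a similar role in type $B$.

For a Hecke algebra $\mathcal H$ of arbitrary Lie type one can still form $T=\bigoplus_I x_I\mathcal H$, but $\operatorname{End}_{\mathcal H}(T)$ is in general too small. Du, Parshall and Scott conjectured in [DPS98, Conj. 2.5.2] that a summand $X$ filtered by dual left-cell modules can be added so that $A^+=\operatorname{End}_{\mathcal H}(T\oplus X)$ is stratified by the two-sided Kazhdan–Lusztig cells. They checked this in rank two. They later weakened the conjecture and proved a local case [DPS15], introduced exact categories into the problem [DPS17], and finally proved the weakened conjecture [DPS22, Th. 3.3.1].

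Three differences between that theorem and the 1998 statement are recorded in [DPS22, Rems. 3.3.4].

1. The order $\le_{LR}^{\rm op}$, which had come to seem too strong, is replaced by a refinement depending on a height function.
2. A square root of $q$ is adjoined.
3. The printed conjecture identifies the base change $A^+_R$ with the endomorphism algebra of $T^+_R=(T\oplus X)_R$. In [DPS22] this is treated as a misprint, and its truth is left open unless $R$ is flat.

Our main result, Theorem 3.3, removes all three restrictions. The third matters most for modular representation theory, since neither reduction modulo a prime nor specialization at a root of unity is flat. The proof is uniform. It applies to every finite weighted Coxeter system whose parabolic subsystems satisfy Lusztig's properties P1–P15, so it covers $H_3$, $H_4$ and $I_2(m)$ as well as all Lie types.

### 0.1. Further results and applications

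Theorem 4.4 compares our module with those of [DPS22]. Whatever height function is used there, each module is a summand of a sum of copies of the other. This answers the base change question for the algebras of [DPS22] themselves. It also extends the uniqueness theorem [DPS22, Th. 3.4.5], in which the height function is fixed.

In good characteristic we obtain highest weight covers of all specialized Hecke algebras of Lie type (Corollary 4.5). Over $\mathbb C$ we recover category $\mathcal O$ of the rational Cherednik algebra (Theorem 4.6). For equal parameters and $q\ne-1$, such an identification is due to [DPS15], following Rouquier's work in type $A$ [Ro08]. Lai, Nakano and Xiang [LNX26] obtained one for a different Schur algebra in type $D$, under a separation condition.

### 0.2. Outline of the proof of Theorem 3.3

We retain the strategy of [DPS17, DPS22]: shrink the $\operatorname{Ext}^1$-groups by choosing an exact structure, and then form universal extensions as in [Ri91]. Our exact structure tests all ideals of the cell order, in the spirit of Dyer's stratified exact categories. It is also designed to be stable under parabolic induction and restriction. A canonical basis argument in Section 2 shows that it contains the Kazhdan–Lusztig filtrations.

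The main step is Theorem 3.1. Up to modules induced from proper parabolic subalgebras, the relative projectives involve only cells strictly on one side of the middle of the cell order, and the relative injectives only cells strictly on the other. This was suggested by Lusztig's description of families through truncated induction and the sign character. It reduces questions about maps from projectives to injectives to smaller rank. Base change then follows by an argument of the kind used for double centralizer properties in [KSX01, GGOR03].

## 1. Preliminaries

### 1.1. Hecke algebras and cells

By a *system* $(W,S,L)$ we mean a finite Coxeter system, possibly reducible, with a positive integral weight function, such that P1–P15 of [Lus03, Ch. 14] hold for all standard parabolic subsystems. This is so when $L=\ell$ (see [Lus15, 0.2]) and for the systems of finite groups of Lie type (see [DPS22, §1.2]).

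Put $\mathcal Z=\mathbb Z[q^{\pm1}]$, $K=\mathbb Q(q)$ and $\widetilde{\mathcal Z}=\mathbb Z[t^{\pm1}]$, where $t^2=q$. A tilde denotes extension of scalars to $\widetilde{\mathcal Z}$. The Hecke algebra $\mathcal H$ over $\mathcal Z$ has basis $\{T_w\}$, with $(T_s-q_s)(T_s+1)=0$ for $q_s=q^{L(s)}$. For $I\subseteq S$, let $\mathcal H_I$ be the parabolic subalgebra, $w_{0,I}$ the longest element of $W_I$, and $x_I=\sum_{w\in W_I}T_w$. Write $w_0=w_{0,S}$.

A *lattice* is a left $\mathcal H$-module that is finitely generated and projective over $\mathcal Z$. Since $\mathcal Z$ has global dimension two, $\operatorname{Hom}_{\mathcal H}(M,N)$ is $\mathcal Z$-projective for lattices $M,N$. We write $M^*$ for the $\mathcal Z$-dual, $\chi(M)$ for the character of $W$ obtained at $q=1$, and $\operatorname{add}M$ for the class of summands of finite sums of copies of $M$.

Let $H_w=t^{-L(w)}T_w$. The Kazhdan–Lusztig basis element $c_w$ is the bar-invariant element of $H_w+\sum_{y<w}t^{-1}\mathbb Z[t^{-1}]H_y$. The elements $t^{L(w)}c_w$ form a $\mathcal Z$-basis of $\mathcal H$. For $B\subseteq W$, let $\mathcal H[B]$ be the span of those with $w\in B$.

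Let $\Omega$ be the set of left cells. The left-cell modules $S(\omega)$, their duals $S_\omega=S(\omega)^*$ and the two-sided cell modules $M(\mathbf c)$ are thus defined over $\mathcal Z$. The symbols $<_L$ and $<_{LR}$ exclude equivalence. We use the following known facts.

**(H1)** [DPS22, §§1.2, 2.1, 2.3, 3.1]. If $\tau<_L\omega$, then $\tau<_{LR}\omega$. Also $M(\mathbf c)=\bigoplus_{\omega\subseteq\mathbf c}S(\omega)$. We have $\mathcal Hx_I=\mathcal H[\{w:w\le_Lw_{0,I}\}]$ and $(\mathcal Hx_I)^*\cong x_I\mathcal H$. Distinct $w_{0,I}$ lie in distinct left cells. The smallest two-sided cell is $\{w_0\}$.

**(H2)** The algebra $\mathcal H_K$ is semisimple. Each of its irreducible modules occurs in exactly one $M(\mathbf c)_K$, and is said to belong to $\mathbf c$.

**(H3)** [Lus03, 11.7], [Lus15, 1.10, 1.13]. The map $\mathbf c\mapsto\mathbf cw_0$ is an order-reversing involution on two-sided cells, and $\chi(M(\mathbf cw_0))=\operatorname{sgn}\cdot\chi(M(\mathbf c))$. With $a$ denoting Lusztig's function, put
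$$\gamma(\mathbf c)=a(\mathbf c)-a(\mathbf cw_0),$$
and put $\gamma(\omega)=\gamma(\mathbf c)$ for $\omega\subseteq\mathbf c$. Then $T_{w_0}^2$ acts on $S(\omega)$ by $q^{L(w_0)+\gamma(\omega)}$. By P4 and P11,
$$\tau<_{LR}\omega\implies\gamma(\tau)>\gamma(\omega).\tag{1.1}$$

**(H4)** [GP00, §§8.1, 8.2, 9.1]. The algebra $\mathcal H$ is symmetric and is free over $\mathcal H_I$ on either side. Hence $\operatorname{Ind}_I=\mathcal H\otimes_{\mathcal H_I}-$ is both left and right adjoint to $\operatorname{Res}_I$, compatibly with base change. The Mackey decomposition holds as an isomorphism of functors. The $\mathcal Z$-module $\mathcal H/[\mathcal H,\mathcal H]$ is free.

**(H5)** [Lus03, 18.9–18.12]; compare [DPS22, §§4.1, 4.2]. Let $\mathsf J=\bigoplus_w\mathbb Z\mathsf j_w$ be the asymptotic ring. It is the direct sum of the left ideals $\mathsf J_\omega=\bigoplus_{w\in\omega}\mathbb Z\mathsf j_w$. There is a homomorphism $\varpi:\widetilde{\mathcal H}\to\widetilde{\mathcal Z}\otimes\mathsf J$ such that $c_w\mapsto\pm\mathsf j_w$, for suitable signs, identifies $\widetilde{S(\omega)}$ with the restriction of $\widetilde{\mathcal Z}\otimes\mathsf J_\omega$ along $\varpi$. The map $\varpi$ becomes an isomorphism over $\mathbb Q(t)$, over each $\mathbb F_p(t)$, and over $\mathbb Q$ at $t=1$.

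### 1.2. Cell modules with the same character

The next lemma lets us use characters even at bad primes. Its proof is a trace argument of the type found in [GR97].

**Lemma 1.1.** *Let $M,N$ be finite direct sums of left-cell modules with $\chi(M)=\chi(N)$, and let $p$ be a prime. There are $\mathcal H$-maps $f:M^{\oplus2}\to N^{\oplus2}$ and $g:N^{\oplus2}\to M^{\oplus2}$ with $gf-1\in p\operatorname{End}_{\mathcal H}(M^{\oplus2})$ and $fg-1\in p\operatorname{End}_{\mathcal H}(N^{\oplus2})$.*

*Proof.* By (H5), $\widetilde M$ and $\widetilde N$ come from projective $\mathsf J$-modules $M_0$ and $N_0$. Specializing at $t=1$ gives $\mathbb Q\otimes M_0\cong\mathbb Q\otimes N_0$. The map $\varpi$ is an isomorphism over the local ring $\widetilde{\mathcal Z}_{(p)}$, so (H4) shows that $\mathsf J/[\mathsf J,\mathsf J]$ has no $p$-torsion.

Let $\mathfrak o$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Choose idempotents $e_i$ such that the $\mathsf J_{\mathfrak o}e_i$ are the distinct indecomposable projective $\mathsf J_{\mathfrak o}$-modules, and let $D_i$ be their simple heads. Let $m_i$ be the multiplicity of $\mathsf J_{\mathfrak o}e_i$ in $\mathfrak o\otimes M_0$ minus its multiplicity in $\mathfrak o\otimes N_0$.

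The element $\sum m_ie_i$ has trace zero on every representation in characteristic zero. As $\mathsf J_{\mathbb Q}$ is semisimple, its class in $\mathsf J_{\mathfrak o}/[\mathsf J_{\mathfrak o},\mathsf J_{\mathfrak o}]$ is torsion. That module is torsion-free. So if the $m_i$ were not all zero, with greatest common divisor $m$, the class of $\sum(m_i/m)e_i$ would vanish. Its trace on $D_i$ would then give $p\mid m_i/m$ for all $i$, which is absurd.

Hence $M_0/pM_0\cong N_0/pN_0$, by the Noether–Deuring theorem. By projectivity, this isomorphism and its inverse lift to maps between $M_0$ and $N_0$. Extend these maps to $\widetilde{\mathcal Z}$, and note that $\widetilde M\cong M^{\oplus2}$ and $\widetilde N\cong N^{\oplus2}$ as $\mathcal H$-modules. ∎

### 1.3. Stratifying systems

Let $A$ be an algebra that is finite and projective over a commutative Noetherian ring, and let $\le$ be a preorder on $\Omega$. A *stratifying system* consists of finite $A$-modules $\Delta(\omega)$, projective over the base ring, and finite projective $A$-modules $P(\omega)$, such that:

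- **(SS1)** $\operatorname{Hom}_A(P(\omega),\Delta(\tau))\ne0$ implies $\omega\le\tau$;
- **(SS2)** each simple $A$-module is a quotient of some $\Delta(\omega)$;
- **(SS3)** $P(\omega)$ has a finite filtration with top section $\Delta(\omega)$ and other sections $\Delta(\tau)$, $\tau>\omega$.

Stratifying systems are preserved by Noetherian base change [DPS98, Lem. 1.2.5].

## 2. An exact category

### 2.1. Admissible sequences

Let $\Gamma$ be an ideal (a downward closed subset) of the poset of two-sided cells. For a lattice $M$, let $M_\Gamma$ be the intersection of $M$ with the sum of the irreducible submodules of $M_K$ belonging to cells in $\Gamma$. This is a left exact functor of $M$. Put $\operatorname{gr}_{\mathbf c}M=M_{\le\mathbf c}/M_{<\mathbf c}$. By (H2), $\mathcal H_\Gamma=\mathcal H[\bigcup_{\mathbf c\in\Gamma}\mathbf c]$.

**Definition 2.1.** A short exact sequence $\xi$ of lattices is *strict* if every $\xi_\Gamma$ is exact and every $\operatorname{gr}_{\mathbf c}\xi$ is split exact.

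It is *admissible* if $\mathcal H'\otimes_{\mathcal H_I}\xi$ is a strict sequence of $\mathcal H'$-lattices whenever $I\subseteq S$ and $\mathcal H'$ is the Hecke algebra of a system in which $(W_I,I,L)$ is embedded as a standard parabolic subsystem. Let $\mathscr E$ be the class of admissible sequences.

In particular, admissible sequences are strict.

**Proposition 2.2.**

(a) *Lattices with the class $\mathscr E$ form an exact category.*

(b) *$\operatorname{Res}_I$ and $\operatorname{Ind}_I$ preserve admissible sequences.*

(c) *$\operatorname{Ext}^1_{\mathscr E}(S(\omega),S(\tau))=0$ unless $\tau<_{LR}\omega$.*

(d) *The fixed-point functors $M\mapsto M^I=\{m:T_sm=q_sm\text{ for all }s\in I\}$ are exact on admissible sequences.*

*Proof.* (a) We check Keller's axioms [K90, App. A], first for strict sequences. A surjection $g$ is strict exactly when all $g_\Gamma$ are surjective and all $\operatorname{gr}_{\mathbf c}g$ are split surjective. This property passes to composites. It passes to push-outs of sequences, because the old surjection factors through the new one.

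For a pull-back, left exactness of $(-)_\Gamma$ gives the required surjectivity. A retraction for the original sequence $\operatorname{gr}_{\mathbf c}\xi$ then induces one for its pull-back. The functors $\mathcal H'\otimes_{\mathcal H_I}-$ are exact, so the axioms follow for $\mathscr E$.

(b) For restriction this is immediate from the definition. For induction, the Mackey decomposition writes $\mathcal H'\otimes_{\mathcal H_{I'}}\operatorname{Ind}_I\xi$ as a direct sum of sequences $\mathcal H'\otimes_{\mathcal H_{I''}}\xi$. Here $I''=I\cap d^{-1}I'd$ for a distinguished double coset representative $d$, and $I''$ is embedded in $I'$ by conjugation. Each summand is strict.

(c) Let $0\to S(\tau)\to N\to S(\omega)\to0$ be strict, with $\omega\subseteq\mathbf c$. If $\tau\not\le_{LR}\omega$, then $N_{\le\mathbf c}$ maps isomorphically onto $S(\omega)$. If $\tau\subseteq\mathbf c$, then $\operatorname{gr}_{\mathbf c}$ leaves the sequence unchanged. In both cases it splits.

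(d) We have $M^I=(\operatorname{Res}_IM)_\Gamma$, where $\Gamma$ consists of the smallest cell of $W_I$. ∎

Each $\operatorname{Ext}^1_{\mathscr E}(M,N)$ is a $\mathcal Z$-submodule of $\operatorname{Ext}^1_{\mathcal H}(M,N)$, so it is finitely generated. We freely use the six-term $\operatorname{Hom}$–$\operatorname{Ext}^1$ sequences and the diagram lemmas for exact categories [Bu10].

For $\Theta\subseteq\Omega$, let $\mathscr F(\Theta)$ be the smallest class of lattices that contains $0$ and the $S(\omega)$, $\omega\in\Theta$, and is closed under admissible extensions. Put $\mathscr F=\mathscr F(\Omega)$, and write $\mathscr F_I$ for the corresponding class of $\mathcal H_I$-lattices.

### 2.2. Kazhdan–Lusztig filtrations

Admissibility is a strong requirement, and we must show that enough sequences satisfy it. The construction below is a two-sided form of the induction of cells and $W$-graphs in [Ge03, HY03]; see also [Ha14]. Part (c) is Geck's theorem, and (b) sharpens the restriction theorem of [BV83].

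**Proposition 2.3.** *Let $I\subseteq S$. Let $B''\subseteq B'\subseteq B$ be subsets of $W$ such that $\mathcal H[B'']$, $\mathcal H[B']$ and $\mathcal H[B]$ are left $\mathcal H_I$-submodules of $\mathcal H$.*

(a) *The following sequence of $\mathcal H_I$-lattices is admissible:*
$$0\to\mathcal H[B']/\mathcal H[B'']\to\mathcal H[B]/\mathcal H[B'']\to\mathcal H[B]/\mathcal H[B']\to0.$$

(b) *$\mathcal H[B]/\mathcal H[B']$ lies in $\mathscr F_I$.*

(c) *If $B\subseteq W_I$, then $\operatorname{Ind}_I\mathcal H[B]=\mathcal H[\widehat B]$ for a subset $\widehat B\subseteq W$.*

*Proof.* The hypothesis persists when $I$ is shrunk. So for (a) it suffices to prove strictness after applying $\mathcal H'\otimes_{\mathcal H_I}-$, where $\mathcal H'$ is as in Definition 2.1 and has Coxeter group $W'$. Put
$$\mathcal M=\mathcal H'\otimes_{\mathcal H_I}\mathcal H,\qquad\mathcal M[B]=\mathcal H'\otimes_{\mathcal H_I}\mathcal H[B]\subseteq\mathcal M.$$
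Let $e$ run over the minimal coset representatives for $W'/W_I$, $x$ over $W_I$, and $d$ over the minimal coset representatives for $W_I\backslash W$.

*Step 1: a canonical basis.* The elements
$$m_{e,x,d}=H_{ex}\otimes H_d=H_e\otimes H_{xd}$$
form a basis of $\widetilde{\mathcal M}$. Let $\mathcal L$ be their $\mathbb Z[t^{-1}]$-span. The involution $h'\otimes h\mapsto\overline{h'}\otimes\overline h$ is unitriangular on this basis with respect to $\ell(e)+\ell(x)+\ell(d)$. The standard construction (the proof of [Lus03, Th. 5.2]) gives a unique bar-invariant element
$$b_{e,x,d}\in m_{e,x,d}+t^{-1}\mathcal L,$$
and these elements form a basis of $\mathcal L$.

By uniqueness, the automorphism $t\mapsto-t$ of $\widetilde{\mathcal Z}\otimes\mathcal M$ multiplies $b_{e,x,d}$ by $(-1)^{L(e)+L(x)+L(d)}$. So the elements $t^{L(e)+L(x)+L(d)}b_{e,x,d}$ form a $\mathcal Z$-basis of $\mathcal M$. The conclusions of Steps 2 and 3 therefore descend to $\mathcal Z$.

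*Step 2: two families of submodules.* The bar-stable submodule $\widetilde{\mathcal M[B]}$ has basis $H_e\otimes c_{xd}$, $xd\in B$. The involution is unitriangular on this basis with respect to $\ell(e)$, and $H_e\otimes c_{xd}\in m_{e,x,d}+t^{-1}\mathcal L$. Carrying out the standard construction inside this submodule and using uniqueness, we find that
$$\widetilde{\mathcal M[B]}\text{ has basis }\{b_{e,x,d}:xd\in B\}.\tag{2.1}$$

Next let $\Gamma$ be an ideal of two-sided cells of $W'$. Since $\mathcal M=\bigoplus_d\mathcal H'\otimes T_d$, we have $\mathcal M_\Gamma=\mathcal H'_\Gamma\otimes_{\mathcal H_I}\mathcal H$. The same argument, using the elements $c_{ex}\otimes H_d$ and the length $\ell(d)$, shows that
$$\widetilde{\mathcal M_\Gamma}\text{ has basis }\{b_{e,x,d}:ex\text{ lies in a cell of }\Gamma\}.\tag{2.2}$$

Let $N=\mathcal M[B]/\mathcal M[B']$. By (2.1) and (2.2), the basis elements of $N$ with $ex$ in a cell of $\Gamma$ span a submodule that is a subquotient of $\mathcal M_\Gamma$. The quotient by this submodule is free and is a subquotient of $\mathcal M/\mathcal M_\Gamma$. So the submodule is $N_\Gamma$. The same holds for the other two terms of the induced sequence, which therefore stays exact under $(-)_\Gamma$.

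*Step 3: the sections split.* Fix a two-sided cell $\mathbf c$ of $W'$, and write $b_{w,d}=b_{e,x,d}$ for $w=ex$. The module
$$\widetilde{\operatorname{gr}_{\mathbf c}\mathcal M}=\widetilde{M(\mathbf c)}\otimes_{\widetilde{\mathcal H}_I}\widetilde{\mathcal H}$$
has the two bases $c_w\otimes H_d$ and $b_{w,d}$, with $w\in\mathbf c$. They span the same $\mathbb Z[t^{-1}]$-module $\mathcal L_{\mathbf c}$ and agree modulo $t^{-1}\mathcal L_{\mathbf c}$.

Let $j$ lie in the asymptotic ring of $W'$. By (H5), it acts on $\widetilde{M(\mathbf c)}$ by $jc_w=\sum_zn_{z,w}c_z$, with $n_{z,w}\in\mathbb Z$. So it commutes with the bar involution. It acts as left multiplication by an element of $\mathcal H'_{\mathbb Q(t)}$, so it also commutes with the right action of $\mathcal H_I$.

Thus $j\otimes1$ is defined, and $(j\otimes1)b_{w,d}-\sum_zn_{z,w}b_{z,d}$ is a bar-invariant element of $t^{-1}\mathcal L_{\mathbf c}$. It is therefore zero. Since $\widetilde{\mathcal H}'$ acts through $\varpi$, the map $c_w\mapsto b_{w,d}$ is $\widetilde{\mathcal H}'$-linear for each $d$. Consequently
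$$\operatorname{gr}_{\mathbf c}\mathcal M\cong\bigoplus_d\ \bigoplus_{\omega\subseteq\mathbf c}S(\omega),\tag{2.3}$$
with basis elements corresponding to basis elements.

By the definition of a left cell, no proper nonempty subset of the basis of $S(\omega)$ spans a submodule. So each of $\operatorname{gr}_{\mathbf c}\mathcal M[B]$, $\operatorname{gr}_{\mathbf c}\mathcal M[B']$ and $\operatorname{gr}_{\mathbf c}\mathcal M[B'']$ is the sum of some of the summands in (2.3). This gives the required splitting and proves (a).

*Step 4: special cases.* Take $W'=W_I$, so that $b_{1,x,d}=c_{xd}$. Filter $N=\mathcal H[B]/\mathcal H[B']$ by the $N_\Gamma$ along a maximal chain of ideals. The terms are spanned by Kazhdan–Lusztig basis elements, so each step is admissible by (a). The sections are sums of left-cell modules by Step 3. This proves (b).

For (c), apply (2.1) with $(W,W_I)$ in place of $(W',W)$. In that case $b_{e,x,1}=c_{ex}$. ∎

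**Corollary 2.4.** *We have $\operatorname{Res}_I\mathscr F\subseteq\mathscr F_I$ and $\operatorname{Ind}_I\mathscr F_I\subseteq\mathscr F$.*

*Proof.* By Proposition 2.2(b), it suffices to treat left-cell modules. For restriction use Proposition 2.3(b). For induction use Proposition 2.3(c), and then Proposition 2.3(b) with $I=S$. ∎

### 2.3. Relative projectives and injectives

Call $P\in\mathscr F$ *relatively projective* if $\operatorname{Ext}^1_{\mathscr E}(P,M)=0$ for all $M\in\mathscr F$. It suffices to test this on left-cell modules. Define *relatively injective* objects dually.

**Proposition 2.5.**

(a) *$\operatorname{Ind}_I$ and $\operatorname{Res}_I$ preserve relative projectives and relative injectives.*

(b) *For each $\omega\in\Omega$ there are admissible sequences*
$$0\to Y'_\omega\to Y_\omega\to S(\omega)\to0,\qquad0\to S(\omega)\to U_\omega\to U'_\omega\to0,$$
*where $Y_\omega$ is relatively projective, $U_\omega$ is relatively injective, $Y'_\omega\in\mathscr F(\{\tau:\tau<_{LR}\omega\})$ and $U'_\omega\in\mathscr F(\{\tau:\tau>_{LR}\omega\})$. If $w_{0,I}\in\omega$, we may and do take $Y_\omega=\mathcal Hx_I$.*

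(c) *Put $Y=\bigoplus Y_\omega$ and $U=\bigoplus U_\omega$. Every $M\in\mathscr F$ has a finite resolution by sums of the $Y_\omega$ and a finite coresolution by sums of the $U_\omega$, both spliced from admissible sequences in $\mathscr F$. In particular, relative projectives lie in $\operatorname{add}Y$ and relative injectives lie in $\operatorname{add}U$.*

*Proof.* (a) The two functors are biadjoint, and they preserve both $\mathscr F$ and admissibility.

(b) List the left cells $\tau<_{LR}\omega$ as $\tau_1,\dots,\tau_r$, so that $\tau_j<_{LR}\tau_i$ implies $j>i$. Put $N_0=S(\omega)$. Given $N_{i-1}$, use $n_i$ generators of $\operatorname{Ext}^1_{\mathscr E}(N_{i-1},S(\tau_i))$ to form an admissible sequence
$$0\to S(\tau_i)^{\oplus n_i}\to N_i\to N_{i-1}\to0.$$
The connecting map from $\operatorname{Hom}(S(\tau_i)^{\oplus n_i},S(\tau_i))$ to $\operatorname{Ext}^1_{\mathscr E}(N_{i-1},S(\tau_i))$ is onto. Proposition 2.2(c) and induction now give $\operatorname{Ext}^1_{\mathscr E}(N_i,S(\tau))=0$ for $\tau=\tau_1,\dots,\tau_i$ and for all $\tau\not<_{LR}\omega$. Take $Y_\omega=N_r$. Reversing the arrows and the order constructs $U_\omega$.

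Suppose $w_{0,I}\in\omega$. The $\mathcal H_I$-module $\mathcal Zx_I$ belongs to the smallest cell of $W_I$, so it is relatively projective by Proposition 2.2(c). By (a), so is $\mathcal Hx_I$. The required sequence comes from (H1) and Proposition 2.3(a).

(c) Let $M\in\mathscr F(\Theta)$. The horseshoe lemma and (b) give an admissible sequence $0\to M'\to P\to M\to0$, where $P$ is a sum of modules $Y_\omega$ and $M'\in\mathscr F(\Theta')$. Here $\Theta'$ consists of the cells strictly below some member of $\Theta$. Iteration terminates. The other assertion is dual. ∎

## 3. The original conjecture and its proof

### 3.1. Reduction to smaller rank

Write $Y^{(I)}$ and $U^{(I)}$ for the modules $Y$ and $U$ attached to $\mathcal H_I$. Put
$$Y^{\rm ind}=\bigoplus_{I\subsetneq S}\operatorname{Ind}_IY^{(I)},\qquad Y^{>}=\bigoplus_{\gamma(\omega)>0}Y_\omega,$$
$$U^{\rm ind}=\bigoplus_{I\subsetneq S}\operatorname{Ind}_IU^{(I)},\qquad U^{<}=\bigoplus_{\gamma(\omega)<0}U_\omega.$$
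By (1.1), $\gamma$ is positive on all sections of $Y^>$ and negative on all sections of $U^<$. Hence
$$\operatorname{Hom}_{\mathcal H}(Y^>,U^<)=0.\tag{3.1}$$

**Theorem 3.1.** *If $S\ne\emptyset$, then $Y\in\operatorname{add}(Y^{\rm ind}\oplus Y^>)$ and $U\in\operatorname{add}(U^{\rm ind}\oplus U^<)$.*

*Proof.* Let $A=\operatorname{End}_{\mathcal H}(Y)^{\rm op}$ and $G=\operatorname{Hom}_{\mathcal H}(Y,-)$. The functor $G$ identifies $\operatorname{add}Y$ with the finite projective $A$-modules, and it is exact on admissible sequences in $\mathscr F$.

Suppose the first assertion fails. Then the projective module $G(Y^{\rm ind}\oplus Y^>)$ is not a generator, so it has no nonzero map to some simple $A$-module $D$. The residue fields of $\mathcal Z$ at maximal ideals are finite. So $D$ is finite and is killed by a prime $p$. For $M\in\mathscr F$, set
$$\lambda(M)=\sum_{i\ge0}(-1)^i\dim_{\mathbb F_p}\operatorname{Ext}^i_A(GM,D).$$
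The sum is finite by Proposition 2.5(c), and $\lambda$ is additive on admissible sequences. Put $\lambda_{\mathbf c}=\lambda(M(\mathbf c))$. We make three observations.

(i) *$\lambda(M)$ depends only on $\chi(M)$.* By additivity we may consider direct sums of left-cell modules. The additive functors $\operatorname{Ext}^i_A(G(-),D)$ are killed by $p$, so they turn the maps of Lemma 1.1 into isomorphisms.

(ii) *$\lambda(\operatorname{Ind}_IN)=0$ for $I\ne S$ and $N\in\mathscr F_I$.* If $N$ is one of the $Y^{(I)}_\tau$, this holds by the choice of $D$. In general, induce a resolution of $N$.

(iii) *$\lambda_{\mathbf cw_0}=(-1)^{|S|}\lambda_{\mathbf c}$.* Solomon's identity $\operatorname{sgn}=\sum_I(-1)^{|I|}\operatorname{Ind}_{W_I}^W1$ [So66] and (H3) give
$$\chi(M(\mathbf cw_0))=\sum_{I\subseteq S}(-1)^{|I|}\chi(\operatorname{Ind}_I\operatorname{Res}_IM(\mathbf c)).$$
All these modules lie in $\mathscr F$. Move the negative terms to the left and apply (i). By (ii), only $I=S$ contributes.

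The numbers $\lambda(Y_\omega)=\dim\operatorname{Hom}_A(GY_\omega,D)$ are nonnegative and not all zero. Let $\gamma_0$ be the largest value of $\gamma(\omega)$ for which $\lambda(Y_\omega)>0$. The choice of $D$ gives $\gamma_0\le0$.

By (1.1), Proposition 2.5(b) and descending induction on $\gamma$, we have $\lambda(S(\omega))=\lambda(Y_\omega)$ whenever $\gamma(\omega)\ge\gamma_0$. Thus $\lambda_{\mathbf c}=0$ if $\gamma(\mathbf c)>\gamma_0$. The $\lambda_{\mathbf c}$ with $\gamma(\mathbf c)=\gamma_0$ are nonnegative and not all zero.

If $\gamma(\mathbf c)<\gamma_0$, then $\gamma(\mathbf cw_0)=-\gamma(\mathbf c)>-\gamma_0\ge\gamma_0$. So $\lambda_{\mathbf c}=0$ by (iii). Therefore
$$\lambda(\mathcal H)=\sum_{\mathbf c}\lambda_{\mathbf c}>0.$$
But $\mathcal H=\operatorname{Ind}_\emptyset\mathcal Z$, which contradicts (ii).

For the second assertion, take $A=\operatorname{End}_{\mathcal H}(U)$ and $G=\operatorname{Hom}_{\mathcal H}(-,U)$. This functor turns the coresolutions of Proposition 2.5(c) into projective resolutions. The same argument applies with $U_\omega$ in place of $Y_\omega$ and $-\gamma$ in place of $\gamma$. ∎

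### 3.2. Base change

For a commutative $\mathcal Z$-algebra $R$ and lattices $M,N$, let
$$\beta_{M,N}:R\otimes_{\mathcal Z}\operatorname{Hom}_{\mathcal H}(M,N)\longrightarrow\operatorname{Hom}_{\mathcal H_R}(M_R,N_R)$$
be the natural map. It is bijective when $N$ is a free $\mathcal H$-module, because the symmetrizing form identifies $\operatorname{Hom}_{\mathcal H}(M,\mathcal H)$ with $M^*$.

**Proposition 3.2.** *Let $P$ be relatively projective.*

(a) *Every map from $P$ to a relative injective factors through a free $\mathcal H$-module of finite rank.*

(b) *$\beta_{P,M}$ is injective for all $M\in\mathscr F$.*

(c) *$\beta_{P,M}$ is bijective if $M$ is relatively projective.*

*Proof.* We first prove (a), together with (b) for relatively injective $M$, by induction on $|S|$. Both are trivial for $S=\emptyset$. Both assertions pass to finite direct sums and to summands in each variable. By Theorem 3.1 and (3.1), we may therefore assume that $P=\operatorname{Ind}_IY^{(I)}$ or that $M=\operatorname{Ind}_IU^{(I)}$, with $I\ne S$.

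In the first case, $\operatorname{Res}_IM$ is relatively injective, and adjunction identifies $\beta_{P,M}$ with $\beta_{Y^{(I)},\operatorname{Res}_IM}$. This is injective by induction. Moreover, any map $P\to M$ is the composite of $\operatorname{Ind}_Ig$ with the counit, for some $g:Y^{(I)}\to\operatorname{Res}_IM$. By induction $g$ factors through a free $\mathcal H_I$-module, and induction preserves freeness. The second case is the same, using the other adjunction and the relative projectivity of $\operatorname{Res}_IP$.

Now let $M\in\mathscr F$ be arbitrary. Choose an admissible sequence
$$0\to M\xrightarrow{\ i\ }Q\to C\to0$$
in $\mathscr F$, with $Q$ relatively injective. Applying $\operatorname{Hom}_{\mathcal H}(P,-)$ gives a short exact sequence of projective $\mathcal Z$-modules. So the following diagram commutes and has exact rows:
$$\begin{array}{ccccccc}
0&\to&R\otimes\operatorname{Hom}(P,M)&\to&R\otimes\operatorname{Hom}(P,Q)&\to&R\otimes\operatorname{Hom}(P,C)\\
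&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\operatorname{Hom}(P_R,M_R)&\to&\operatorname{Hom}(P_R,Q_R)&\to&\operatorname{Hom}(P_R,C_R).
\end{array}$$
The middle vertical map is injective, and hence so is the left one. This proves (b).

For (c), use (a) to write $i=vu$, with $u:M\to F$, $v:F\to Q$ and $F$ free. Let $f:P_R\to M_R$ be given. Then $u_Rf$ lies in the image of $\beta_{P,F}$, so $i_Rf=\beta_{P,Q}(g)$ for some $g$. The image of $g$ in $R\otimes\operatorname{Hom}(P,C)$ is killed by $\beta_{P,C}$, so it is zero by (b). Thus $g$ comes from some $g'\in R\otimes\operatorname{Hom}(P,M)$. Since $i_R$ is injective, $\beta_{P,M}(g')=f$. ∎

### 3.3. The main theorem

**Theorem 3.3.** *Let $(W,S,L)$ be a system as in §1.1, for example that of any finite group of Lie type. Let $\mathcal H$ be its Hecke algebra over $\mathcal Z=\mathbb Z[q^{\pm1}]$, and put $T=\bigoplus_{I\subseteq S}x_I\mathcal H$. There is a right $\mathcal H$-module $T^+=\bigoplus_{\omega\in\Omega}T^+_\omega$ with the following properties, where*
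$$A^+=\operatorname{End}_{\mathcal H}(T^+),\quad\Delta(\omega)=\operatorname{Hom}_{\mathcal H}(S_\omega,T^+),\quad P(\omega)=\operatorname{Hom}_{\mathcal H}(T^+_\omega,T^+).$$

(a) *$T^+_\omega$ has a finite filtration with bottom section $S_\omega$ and other sections $S_\tau$, $\tau<_{LR}\omega$. If $w_{0,I}\in\omega$, then $T^+_\omega\cong x_I\mathcal H$. Thus $T^+\cong T\oplus X$, where $X$ is filtered by dual left-cell modules.*

(b) *For every commutative $\mathcal Z$-algebra $R$, the natural map*
$$R\otimes_{\mathcal Z}A^+\longrightarrow\operatorname{End}_{\mathcal H_R}(T^+_R)$$
*is an isomorphism, and $\Delta(\omega)_R\to\operatorname{Hom}_{\mathcal H_R}(S_{\omega,R},T^+_R)$ is injective.*

(c) *If $R$ is also Noetherian, then $\{\Delta(\omega)_R,P(\omega)_R\}_{\omega\in\Omega}$ is a stratifying system for $\operatorname{End}_{\mathcal H_R}(T^+_R)$ with respect to $(\Omega,\le_{LR}^{\rm op})$.*

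*Proof.* Put $T^+_\omega=Y_\omega^*$. Part (a) follows from Proposition 2.5(b) and (H1).

Duality gives identifications
$$A^+=\operatorname{End}_{\mathcal H}(Y)^{\rm op},\quad\Delta(\omega)=\operatorname{Hom}_{\mathcal H}(Y,S(\omega)),\quad P(\omega)=\operatorname{Hom}_{\mathcal H}(Y,Y_\omega),$$
and likewise for the Hom-spaces over $R$. So (b) follows from Proposition 3.2.

For (c), it now suffices to treat $R=\mathcal Z$. All the modules concerned are $\mathcal Z$-projective. Since $\operatorname{Hom}_{\mathcal H}(Y,-)$ is exact on admissible sequences in $\mathscr F$, Proposition 2.5(b) gives (SS3). It follows that $A^+=\bigoplus P(\omega)$ is filtered by the $\Delta(\tau)$, which gives (SS2). Finally,
$$\operatorname{Hom}_{A^+}(P(\omega),\Delta(\tau))\cong\operatorname{Hom}_{\mathcal H}(Y_\omega,S(\tau)).$$
By (H2), this vanishes unless $\tau\le_{LR}\omega$. That is (SS1). ∎

**Remarks 3.4.** (a) Every height-function preorder $\preceq$ of [DPS22] refines $\le_{LR}^{\rm op}$ and has the same equivalence classes. Taking $R=\widetilde{\mathcal Z}$ therefore proves [DPS22, Conj. 3.2.1] for all these preorders, with a single module $T^+$.

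(b) The second map in Theorem 3.3(b) need not be onto. In type $A_1$, over a field in which $q=-1$, its source for $\omega=\{1\}$ has dimension one and its target has dimension two.

## 4. Uniqueness and some applications

This section compares $T^+$ with the modules of [DPS22]. Unlike the proof of Theorem 3.3, it uses rational Cherednik algebras.

Write $M^s=M^{\{s\}}$. Call a short exact sequence of lattices *$\flat$-exact* if it stays exact under $(-)^s$ for every $s\in S$. This defines an exact structure [DPS17, Lem. 3.1]. It is preserved by restriction, and it contains $\mathscr E$ by Proposition 2.2(d). We use the same definition over $\widetilde{\mathcal Z}$ and over $\mathbb C[[h]]$.

Since $N^s$ is projective over the base ring,
$$\operatorname{Ext}^1_\flat(N,M)=\ker\Big(\operatorname{Ext}^1_{\mathcal H}(N,M)\to\bigoplus_s\operatorname{Ext}^1_{\mathcal H_{\{s\}}}(N^s,M)\Big).$$
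In particular, $\operatorname{Ext}^1_\flat$ commutes with flat base change to these rings.

### 4.1. The KZ functor and fixed points

Let $V$ be the complexified reflection representation. For a reflection $r$, let $\alpha_r$ be an equation of its hyperplane, and let $L_r$ be the weight of a simple reflection conjugate to $r$. For $E\in\operatorname{Irr}W$, let $z(E)$ be the scalar by which $\sum_rL_r\,r$ acts on $E$.

Fix a real number $\kappa_0>0$, and put $\Lambda=\mathbb C[[h]]$ and $\kappa=\kappa_0+h$. Let $\mathcal O_\Lambda$ be category $\mathcal O$ for the rational Cherednik algebra with Dunkl operators
$$y=\partial_y-\kappa\sum_rL_r\frac{\alpha_r(y)}{\alpha_r}(1-r)\qquad(y\in V).$$
A subscript $\mathbb C$ denotes reduction modulo $h$. We recall the following from [GGOR03, §§2, 5], [Ro08, §5] and [CGG12, §§2, 4].

**(O1)** $\mathcal O_\Lambda$ is a highest weight category with standard objects $\Delta_\Lambda(E)=\Lambda[V]\otimes E$. We have $\operatorname{Ext}^1(\Delta_\Lambda(E),\Delta_\Lambda(E'))=0$ unless $z(E)<z(E')$.

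**(O2)** On the complement $V^{\rm reg}$ of the reflecting hyperplanes, an object $M$ carries the flat $W$-equivariant connection
$$\nabla_y=y+\kappa\sum_rL_r\frac{\alpha_r(y)}{\alpha_r}(1-r).$$
For $M_{\mathbb C}$ it has regular singularities. Taking horizontal sections over the fundamental chamber defines an exact functor $\mathrm{KZ}$ to $\mathcal H_\Lambda$-modules. Here $q=\exp(\pm2\pi i\kappa)$, the sign being fixed by a choice of orientation, and $q_s^{-1}T_s$ is the monodromy of a half turn about the wall of $s$. The functor is fully faithful on the projectives of $\mathcal O_{\mathbb C}$.

**(O3)** $\mathcal H_\Lambda$ is the image of a projective object having a filtration with sections $\bigoplus_{z(E)=m}\Delta_\Lambda(E)^{\oplus\dim E}$, larger $m$ occurring lower. The element $T_{w_0}^2$ acts on $\mathrm{KZ}(\Delta_\Lambda(E))$ by $q^{L(w_0)+z(E)}$.

By (H3), the filtration of $\mathcal H_\Lambda$ in (O3) and its cell filtration by values of $\gamma$ are both cut out by the eigenspaces of $T_{w_0}^2$ over the fraction field. They therefore coincide, as in [GGOR03, §6] and [CGG12, §4]. Thus
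$$\bigoplus_{\gamma(\omega)=m}S(\omega)_\Lambda\cong\bigoplus_{z(E)=m}\mathrm{KZ}(\Delta_\Lambda(E))^{\oplus\dim E}.\tag{4.1}$$

The next lemma adapts [GGOR03, Prop. 5.9] and [Ro08, Th. 5.3]. Keeping track of fixed points allows us to include the case $q_s=-1$.

**Lemma 4.1.** (a) *$\mathrm{KZ}$ takes short exact sequences of standardly filtered objects of $\mathcal O_\Lambda$ to $\flat$-exact sequences.*

(b) *If $M,N$ are standardly filtered and $\operatorname{Ext}^1_{\mathcal O_\Lambda}(M,N)=0$, then $\operatorname{Ext}^1_\flat(\mathrm{KZ}(M),\mathrm{KZ}(N))=0$.*

*Proof.* A standardly filtered object $M$ is free over $\Lambda[V]$. Let $x$ be a point of the wall of $s$ lying on no other reflecting hyperplane. Near $x$ the connection has a logarithmic pole, with residue $\kappa L(s)(1-s)$ on the fibre $M(x)$. Let $M(x)^\pm$ be the eigenspaces of $s$.

As $\kappa_0>0$, the operator $n+\kappa L(s)(1-s)$ is invertible for every integer $n>0$. By the Frobenius method, each vector of $M(x)^+$ is therefore the value of a unique horizontal section holomorphic at $x$, and all such sections arise in this way. (Over $\Lambda$, this is understood modulo each power of $h$.)

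By uniqueness these sections are $s$-invariant, so they lie in $\mathrm{KZ}(M)^s$. They form a $\Lambda$-direct summand of $\mathrm{KZ}(M)$, since a basis stays independent modulo $h$. The monodromy of a full turn has eigenvalues $1$ and $q_s^{-2}\ne1$, the first with multiplicity $\operatorname{rank}M(x)^+$. Comparing ranks gives
$$\mathrm{KZ}(M)^s=\{\text{horizontal sections holomorphic at }x\}\cong M(x)^+.\tag{4.2}$$
The same description holds for $(\mathrm{KZ}(M)^s)_{\mathbb C}$. The right side of (4.2) is exact in $M$, which proves (a).

We next claim that an $\mathcal H_{\mathbb C}$-map $f:\mathrm{KZ}(M)_{\mathbb C}\to\mathrm{KZ}(N)_{\mathbb C}$ comes from a map $M_{\mathbb C}\to N_{\mathbb C}$, provided it sends $(\mathrm{KZ}(M)^s)_{\mathbb C}$ into $(\mathrm{KZ}(N)^s)_{\mathbb C}$ for all $s$.

By the Riemann–Hilbert correspondence, $f$ comes from an algebraic, horizontal, $W$-equivariant map $F$ over $V^{\rm reg}$. Suppose $F$ has a pole of order $n>0$ along $\alpha_s=0$. Choose $x$ so that its leading coefficient $F_0:M_{\mathbb C}(x)\to N_{\mathbb C}(x)$ is nonzero. Horizontality gives
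$$nF_0=\kappa_0L(s)\big((1-s)F_0-F_0(1-s)\big).$$
Since $n$ and $\kappa_0$ are positive, $F_0$ vanishes on $M_{\mathbb C}(x)^-$. It is thus nonzero on $M_{\mathbb C}(x)^+$. Then $F$ sends some holomorphic horizontal section to one with a pole, contrary to (4.2) and the hypothesis on $f$. So $F$ is regular in codimension one, and hence on $V$. This proves the claim.

For (b), let $0\to\mathrm{KZ}(N)\to Q\to\mathrm{KZ}(M)\to0$ be $\flat$-exact. By generic semisimplicity, multiplication by some power $h^n$ on $\mathrm{KZ}(M)$ lifts to a map $\sigma:\mathrm{KZ}(M)\to Q$. Take $n$ minimal, and suppose $n>0$.

Then $\sigma_{\mathbb C}$ has image in $\mathrm{KZ}(N)_{\mathbb C}$. By $\flat$-exactness, $(Q^s)_{\mathbb C}\cap\mathrm{KZ}(N)_{\mathbb C}=(\mathrm{KZ}(N)^s)_{\mathbb C}$, so the claim applies to $\sigma_{\mathbb C}$. As $\operatorname{Ext}^1(M,N)=0$, the resulting map $M_{\mathbb C}\to N_{\mathbb C}$ lifts to some $g:M\to N$. Now $(\sigma-\mathrm{KZ}(g))/h$ lifts $h^{n-1}$, a contradiction. ∎

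**Lemma 4.2.** *If $\gamma(\omega)>\gamma(\tau)$, then $\operatorname{Ext}^1_\flat(S(\omega),S(\tau))=0$ over $\mathcal Z$.*

*Proof.* A $\flat$-extension has a unique splitting over $K$, by (H2). Since $\mathcal Z$ is factorial, it suffices to show that this splitting is integral at each prime element $\pi$.

If $\pi$ does not divide $q^{\gamma(\omega)-\gamma(\tau)}-1$, this follows from the action of the central element $T_{w_0}^2$. Otherwise $\pi$ is a cyclotomic polynomial. Choose $\kappa_0>0$ so that $\exp(\pm2\pi i\kappa_0)$ is a root of $\pi$. The extension splits over $\Lambda$, by (O1), (4.1) and Lemma 4.1(b). Since $K\cap\Lambda=\mathcal Z_{(\pi)}$, the splitting is integral at $\pi$. ∎

**Proposition 4.3.** *If $P$ is relatively projective and $M\in\mathscr F$, then $\operatorname{Ext}^1_\flat(P,M)=0$.*

*Proof.* Use induction on $|S|$, the case $S=\emptyset$ being trivial. Take $0\to M\to Q\to C\to0$ as in the proof of Proposition 3.2. The map $\operatorname{Hom}(P,Q)\to\operatorname{Hom}(P,C)$ is onto, so $\operatorname{Ext}^1_\flat(P,M)$ embeds in $\operatorname{Ext}^1_\flat(P,Q)$. We may thus assume that $M$ is relatively injective. Theorem 3.1 leaves three cases.

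If $P=\operatorname{Ind}_IY^{(I)}$ with $I\ne S$, restrict a given $\flat$-extension to $\mathcal H_I$. By induction, the unit $Y^{(I)}\to\operatorname{Res}_IP$ lifts to its middle term, and the adjoint of this lift is a splitting. The case $M=\operatorname{Ind}_IU^{(I)}$ is dual. Finally, $\operatorname{Ext}^1_\flat(Y^>,U^<)=0$ by Lemma 4.2. ∎

### 4.2. Independence of the height function

**Theorem 4.4.** *Let $(W,S,L)$ be standard finite in the sense of [DPS22], so that it comes from a finite group of Lie type. Let $\mathfrak h$ be any height function allowed there, and let $T^{\mathfrak h}$ be any enlargement of $\widetilde T$ given by [DPS22, Constr. 2.4.12]. Then*
$$\operatorname{add}T^{\mathfrak h}=\operatorname{add}\widetilde{T^+}.$$
*Consequently the Morita class of $A^{\mathfrak h}=\operatorname{End}_{\widetilde{\mathcal H}}(T^{\mathfrak h})$ does not depend on $\mathfrak h$, and $A^{\mathfrak h}_R\cong\operatorname{End}_{\mathcal H_R}(T^{\mathfrak h}_R)$ for every commutative $\widetilde{\mathcal Z}$-algebra $R$.*

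*Proof.* We work with left modules, so that $\tau<_{LR}\omega$ implies $\mathfrak h(\tau)<\mathfrak h(\omega)$. Recall the exact category $(\mathscr A^\flat,\mathscr E^\flat)$ of [DPS22, §2.1]. Its objects are the $\widetilde{\mathcal H}$-lattices whose height filtration has sums of left-cell modules as sections and stays exact under every $(-)^I$. Its conflations are in particular $\flat$-exact.

Consider families of objects $(N_\omega)_{\omega\in\Omega}$ such that $N_\omega$ has top section $S(\omega)$ and $\operatorname{Ext}^1_{\mathscr E^\flat}(N_\omega,S(\tau))=0$ for all $\tau$. The duals of the summands defining $T^{\mathfrak h}$ form such a family [DPS22, Cor. 3.3.2]. Any two such families have the same additive closure. Indeed, the proof of [DPS22, Cor. 3.4.3] shows that the projection onto either family generates the endomorphism ring of their sum as a two-sided ideal. So it suffices to show that $(\widetilde Y_\omega)$ is such a family.

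The module $Y_\omega$ has an admissible filtration by left-cell modules. By Proposition 2.2(c), two adjacent sections form a direct sum, and can be interchanged, unless the lower one has strictly smaller height. We can therefore sort the sections by height and collect those of equal height into direct sums. The result is the height filtration, and its top section is $S(\omega)$. It stays exact under $(-)^I$ by Proposition 2.2(d).

The $\operatorname{Ext}^1$-vanishing follows from Proposition 4.3 by flat base change. This proves the equality of additive closures. The last assertion follows from Theorem 3.3(b), since bijectivity of $\beta$ passes to sums and summands. ∎

### 4.3. Highest weight covers

**Corollary 4.5.** *Let $(W,S,L)$ be standard finite. Let $k$ be a field of zero or good characteristic, with any specialization $t\in k^\times$. In type ${}^2F_4$, assume $\sqrt2\in k$. Then $\operatorname{End}_{\mathcal H_k}(T^+_k)$ is split quasi-hereditary, and its module category is a highest weight cover of $\mathcal H_k$ in the sense of [Ro08].*

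*Proof.* The algebra $A^{\mathfrak h}_k$ is split quasi-hereditary by [DPS22, Th. 4.3.4]. By Theorems 3.3 and 4.4, it is Morita equivalent to $\operatorname{End}_{\mathcal H_k}(T^+_k)$. Since $\mathcal H_k$ is a summand of $T^+_k$, the associated Schur functor is fully faithful on projectives. ∎

**Theorem 4.6.** *For any system $(W,S,L)$ and any real $\kappa_0>0$, the category $\mathcal O_{\mathbb C}$ is equivalent to $A^+_{\mathbb C}$-mod, where $q$ is specialized as in (O2).*

*Proof.* Let $P$ be a projective generator of $\mathcal O_\Lambda$. By (4.1), the $S(\omega)_\Lambda$ and the $\mathrm{KZ}(\Delta_\Lambda(E))$ have the same additive closure $\mathscr S$. Let $\mathscr G$ be the closure of $\mathscr S$ under $\flat$-extensions.

Let $Q$ be either $Y_\Lambda$ or $\mathrm{KZ}(P)$. By Proposition 4.3 and Lemma 4.1, $Q$ lies in $\mathscr G$, and $\operatorname{Ext}^1_\flat(Q,-)$ vanishes on $\mathscr G$. By Proposition 2.5(b) and (O1), every $N\in\mathscr S$ fits in a $\flat$-exact sequence $0\to N'\to Q^{\oplus n}\to N\to0$ with $N'\in\mathscr G$. The horseshoe lemma extends this to all $N\in\mathscr G$.

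Taking for $N$ the other choice of $Q$ gives a split sequence. So $\operatorname{add}Y_\Lambda=\operatorname{add}\mathrm{KZ}(P)$, and the same holds modulo $h$. Hence the algebras
$$\operatorname{End}(P_{\mathbb C})^{\rm op}\cong\operatorname{End}_{\mathcal H_{\mathbb C}}(\mathrm{KZ}(P_{\mathbb C}))^{\rm op}\qquad\text{and}\qquad\operatorname{End}_{\mathcal H_{\mathbb C}}(Y_{\mathbb C})^{\rm op}\cong A^+_{\mathbb C}$$
are Morita equivalent. The two isomorphisms come from (O2) and Theorem 3.3(b). ∎
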